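# A short proof of global existence for small data of the minimal surface equation in Minkowski space time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We give a short proof of a theorem of Lindblad [L] on the equation for timelike minimal graphs over $\mathbf R^{1+n}$,

$$
\frac{\partial}{\partial t}\frac{\phi_t}{\sqrt{1-Q}}-\sum_{i=1}^n\frac{\partial}{\partial x^i}\frac{\phi_{x^i}}{\sqrt{1-Q}}=0,\qquad Q=\phi_t^2-|\nabla_x\phi|^2, \tag{1.1}
$$

with initial conditions

$$
\phi\big|_{t=0}=\varepsilon f,\qquad \phi_t\big|_{t=0}=\varepsilon g. \tag{1.2}
$$

The theorem is that *for every $n\ge1$ and all $f,g\in C_0^\infty(\mathbf R^n)$ there is an $\varepsilon_0>0$ such that, if $0<\varepsilon<\varepsilon_0$, then (1.1)–(1.2) has a smooth solution, with $Q<1$, for all $t\ge0$.*

There are two proofs in [L]. The first, for $n\ge2$, combines Klainerman's vector fields [K2] with null form estimates and an $L^1$–$L^\infty$ estimate. The second follows Christodoulou [C] and covers all $n$. It uses a conformal inversion and the conformal covariance of the wave operator, and it depends on cancellations which make the transformed equation regular at null infinity. Brendle [B] treated $n\ge3$, and Wong [W] gave a geometric proof for $n=1$. LeFloch and Wei [LW] gave a proof for $n\ge2$ on hyperboloids, using Lorentz boosts and a decomposition of the null forms in a frame.

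The proof below consists of the ordinary energy estimate, written in polar coordinates. It needs no commuting vector fields, dispersive estimates or compactification, there is no cancellation to verify, and it is the same in every dimension. It proves the theorem above in full. The vector field proof in [L] has two by-products that we do not pursue: the sharp decay rate, and the possibility of relaxing the support condition when $n\ge2$.

Let $m=dt^2-dx^2$ and let $\square$ be its wave operator. Where $Q<1$, equation (1.1) is equivalent to

$$
(1-Q)\,\square\phi+\tfrac12\, m^{ab}\,\partial_a\phi\,\partial_bQ=0. \tag{1.3}
$$

We write a point inside the forward light cone as $e^\tau\omega$, with $\omega$ in hyperbolic space. The cubic terms in (1.3) contain two more derivatives than $\square\phi$, so in these coordinates they acquire a factor $e^{-2\tau}$. They are also Lorentz invariant, so their coefficients are the same at every $\omega$. We therefore do not have to prove that the solution decays. It is enough that its energy $E$ grows more slowly than $e^{2\tau}$, and a crude estimate gives

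$$
E'\le E+Ce^{-2\tau}E^2. \tag{1.4}
$$

Hyperboloids, and the passage to them from compactly supported data on a plane, go back to Klainerman [K1]. We make that passage as in [L]. Tataru [T] used the coordinates $(\tau,\omega)$ together with Strichartz estimates for semilinear equations, and Dai and Wang [DW] studied quasilinear equations on hyperbolic space by local energy estimates. Closest in spirit is the use of expansion in stability proofs for cosmological models, as in Andersson and Moncrief [AM] and Fajman, Oliynyk and Wyatt [FOW]. What seems to be new is that this mechanism alone settles (1.1)–(1.2).

## 2. The proof using polar coordinates

We first solve the equation above the hyperboloid $\mathbf H^n=\{t=\sqrt{1+|x|^2}\}$, and afterwards fill in the region below it.

Let $h$ be the hyperbolic metric on $\mathbf H^n$. In the coordinates $(t,x)=e^\tau\omega$, $\omega\in\mathbf H^n$, we have

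$$
m=e^{2\tau}\eta,\qquad \eta=d\tau^2-h .
$$

Let $D$ be the Levi-Civita connection of $\eta$. It is also that of the Riemannian metric $d\tau^2+h$, which we use to define $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for tensors. Indices refer to an orthonormal frame with $e_0=\partial_\tau$ and are raised with $\eta$. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and $L^\infty$ norms on $(\mathbf H^n,h)$ at fixed $\tau$. All constants $C$ depend only on $n$.

With $\phi^a=D^a\phi$ and $q=\phi^aD_a\phi$ we have $Q=e^{-2\tau}q$ and

$$
\square\phi=e^{-2\tau}\big(D^aD_a\phi+(n-1)\phi_\tau\big),\qquad
\tfrac12 m^{ab}\partial_a\phi\,\partial_bQ=e^{-4\tau}\big(\phi^a\phi^bD_aD_b\phi-q\phi_\tau\big).
$$

Thus (1.3) becomes

$$
P\phi=n\,e^{-2\tau}q\,\phi_\tau,\qquad P=G^{ab}D_aD_b+(n-1)D_0, \tag{2.1}
$$

where

$$
G^{ab}=\eta^{ab}+\gamma^{ab},\qquad \gamma^{ab}=e^{-2\tau}(\phi^a\phi^b-q\,\eta^{ab}).
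$$

We use the standard local theory, see [H, §6.4] and [R, Chapters 9 and 15], in the following form. Consider an equation $(\eta^{ab}+\gamma^{ab})D_aD_b\phi=F$ on $\mathbf R\times\mathbf H^n$, or on Minkowski space with $\eta=m$. Assume that the symmetric tensor $\gamma$ and the function $F$ depend smoothly on the point and on $D\phi$, and vanish when $D\phi=0$.

**(a)** Data in $C_0^\infty$ with $|\gamma|<1/2$ have a unique smooth local solution, whose support spreads with at most unit speed. The solution extends past any finite time up to which $|\gamma|\le1/4$ and $|D\phi|+|D^2\phi|$ is bounded.

**(b)** For data $\varepsilon(f,g)$, with $f,g\in C_0^\infty$ fixed, the solution exists on any given bounded time interval when $\varepsilon$ is small. It tends to zero there in every $C^k$ norm as $\varepsilon\to0$.

The noncompactness of $\mathbf H^n$ plays no role here, since over a bounded time interval the support stays in a compact subset of one chart.

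We also need two facts about $\mathbf H^n$. First, $\eta$, $\partial_\tau$ and the curvature tensor are parallel, and $D_0$ commutes with every $D_a$. By the Ricci identity, interchanging two adjacent derivatives in $D^{k+2}\phi$ therefore produces only contractions of the curvature with $D^k\phi$. Hence

$$
|D^kD_aD_b\phi-D_aD_bD^k\phi|\le C|D^k\phi|, \tag{2.2}
$$

and the left side vanishes if $k=0$. Second, all unit balls in $\mathbf H^n$ are isometric, so Sobolev's inequality on one of them gives, for tensor fields $w$ of bounded rank,

$$
\|w\|_\infty\le C\sum_{l\le n/2+1}\|D^lw\|. \tag{2.3}
$$

Let $N=n+3$. We claim that *a local solution of (2.1), with data in $C_0^\infty(\mathbf H^n)$ at $\tau=0$, extends to all $\tau\ge0$ and satisfies $|Q|\le1/4$, provided that*

$$
\sum_{k=0}^{N}\|D^{k+1}\phi\|^2\Big|_{\tau=0}\quad\text{is sufficiently small.} \tag{2.4}
$$

By (2.3) and (2.4) we have $|\gamma|<1/2$ initially. Let $[0,T)$ be the largest interval on which the solution exists and $|\gamma|<1/2$. On this interval put

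$$
E_k=\int_{\mathbf H^n}\Big(G^{00}|D_0w|^2-\sum_{i,j=1}^nG^{ij}\langle D_iw,D_jw\rangle\Big),\qquad w=D^k\phi,
$$

and let $A=E_0+\dots+E_N$. Then $\frac12\|D^{k+1}\phi\|^2\le E_k\le\frac32\|D^{k+1}\phi\|^2$, so (2.3) gives

$$
\|D^j\phi\|_\infty^2\le CA,\quad 1\le j\le \tfrac n2+3,\qquad\text{and hence}\qquad
|Q|+|\gamma|+|D\gamma|\le Ce^{-2\tau}A. \tag{2.5}
$$

Since $G$ is symmetric and $D_0$ commutes with $D_a$, the product rule gives the usual energy identity

$$
2\langle D_0w,G^{ab}D_aD_bw\rangle
=2D_a\big(G^{ab}\langle D_0w,D_bw\rangle\big)-\partial_\tau\big(G^{ab}\langle D_aw,D_bw\rangle\big)+O\big(|D\gamma||Dw|^2\big).
$$

We integrate over $\mathbf H^n$, where $w$ has compact support, and obtain

$$
E_k'+2(n-1)\|D_0w\|^2\le2\|Pw\|\,\|Dw\|+C\|D\gamma\|_\infty\|Dw\|^2. \tag{2.6}
$$

The second term on the left is nonnegative and we discard it.

To bound $Pw$, apply $D^k$ to (2.1), where $0\le k\le N$. Leibniz' rule and (2.2) give

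$$
|PD^k\phi|\le C|D^k\phi|+Ce^{-2\tau}\sum_{\substack{1\le i\le j\le l\le k+1\\ i+j+l\le k+4}}|D^i\phi|\,|D^j\phi|\,|D^l\phi|, \tag{2.7}
$$

with the first term absent if $k=0$. In the sum $i\le j\le(k+3)/2\le n/2+3$. So we can estimate the first two factors by (2.5) and the last one in $L^2$. With $E_{-1}=0$, it follows from (2.5)–(2.7) that

$$
E_k'\le C_0\sqrt{E_{k-1}E_k}+Ce^{-2\tau}A^2,\qquad 0\le k\le N, \tag{2.8}
$$

for some $C_0\ge1$ depending only on $n$.

The first term on the right, which comes from the curvature, involves the energy of one order lower. We can therefore remove its constant by weighting the energies. Let

$$
E=\sum_{k=0}^NC_0^{-2k}E_k .
$$

Then $E\le A\le CE$ and

$$
C_0^{1-2k}\sqrt{E_{k-1}E_k}\le\tfrac12\big(C_0^{-2(k-1)}E_{k-1}+C_0^{-2k}E_k\big).
$$

Multiplying (2.8) by $C_0^{-2k}$ and summing over $k$ gives (1.4). For $Y=e^{-2\tau}E$ this reads

$$
Y'\le-Y+CY^2. \tag{2.9}
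$$

By (2.4), $Y(0)$ is small, so (2.9) implies $Y\le Y(0)$ on $[0,T)$. For small enough $Y(0)$, (2.5) then gives

$$
|Q|+|\gamma|\le CY(0)\le\tfrac14,\qquad |D\phi|+|D^2\phi|\le Ce^{\tau}
$$

on $[0,T)$. If $T$ were finite, (a) would extend the solution past $T$, still with $|\gamma|<1/2$. Hence $T=\infty$, which proves the claim.

We now return to the data (1.2). Equation (1.1) is invariant under translations and under $\phi\mapsto\lambda^{-1}\phi(\lambda t,\lambda x)$. We may therefore assume that the data are given at $t=1$ and are supported in $|x|\le1/2$. For small $\varepsilon$, (a) and (b) applied to (1.3) give a solution for $1\le t\le3$ with $Q<1$. It vanishes outside the cone $K=\{|x|\le t-1/2\}$ and tends to zero with all its derivatives as $\varepsilon\to0$.

In $K$ we have $t^2-|x|^2\ge t/2$, so the part of $K$ on or below $\mathbf H^n$ is a compact subset of $\{t\le2\}$. Extending by zero outside $K$, we thus have a smooth solution in a neighborhood, relative to $\{t\ge1\}$, of the whole region $1\le t\le\sqrt{1+|x|^2}$. Its Cauchy data on $\mathbf H^n$ are supported in a fixed compact set, so (2.4) holds when $\varepsilon$ is small.

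The claim now gives a solution with these data in $\tau\ge0$, that is, in $t\ge\sqrt{1+|x|^2}$. Since $G^{00}>0$, equation (2.1) determines all derivatives on $\mathbf H^n$ from the Cauchy data, so the two solutions join smoothly. Together they solve (1.3), with $Q<1$, at all times after the initial one. This is the required solution of (1.1)–(1.2). $\blacksquare$
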